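\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diverg}{div}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On positivity and uniqueness for continuity equations on fractals}
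\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the continuity equation on compact resistance spaces. Hinz and Schefer proved its well-posedness for divergence free, minimal energy-dominant vector fields and finite boundaries, subject to a condition involving an arbitrary contraction, and asked when the resulting semigroups preserve positivity. We extend their theorem to vector fields of bounded divergence and to closed boundaries of measure zero. On p.c.f. self-similar sets we prove that every such field, energy-dominant or not, admits a positivity preserving solution semigroup. On Sierpi\'nski gaskets we find an explicit mixing condition, free of parameters, under which there is exactly one solution for each bounded initial condition. This solution is the strong limit of upwind graph approximations. For piecewise harmonic and for generic divergence free fields on the standard gasket it is also the vanishing viscosity limit. The main tool is a compactness theorem that needs no regularity of the field beyond the bound on its divergence.
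\end{abstract}

\keywords{Continuity equation, Fractals, Resistance forms, Positive semigroups, Upwind schemes, Vanishing viscosity}
\subjclass[2020]{28A80, 31C25, 35F16, 35R02, 47B44, 47D06, 65M08}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to prove well-posedness results for the continuity equation
\begin{equation}\label{E:ce}
\begin{cases}
\partial_tu+\diverg(ub)=0 &\text{in } (0,+\infty)\times (X\setminus B),\\
u(0)=\mathring{u} &\text{on } X
\end{cases}
\end{equation}
on fractal spaces $X$ whose solutions behave like densities: they keep their sign, obey a maximum principle and arise as limits of natural approximations. Here $b$ is a stationary vector field and $B\subset X$ is a possibly empty boundary.

In Euclidean spaces weak solutions of (\ref{E:ce}) are unique if $b$ has Sobolev or BV regularity and bounded divergence, \cite{DPL89,A04}. On metric measure spaces a similar theory is available under curvature type conditions, \cite{AT14}. For rough fields uniqueness may fail, see \cite{GKPZ26} for its relation to essential skew-adjointness, and then it is hard to select a reasonable solution. For bounded divergence free time-dependent fields the vanishing viscosity limit may fail to exist or may gain energy, \cite{HT23}, and in that article the existence of a Markovian selection for general fields is listed as an open problem. A unique Markovian selection for fields that are singular only at a closed countable set of times was recently obtained in \cite{Pi26}.

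On finite metric graphs positive solution semigroups are determined by vertex conditions, \cite{KS05}, and vanishing viscosity selects complete mixing at each vertex, \cite{EP20}. On fractals, graph approximations are known for second order equations with first order terms, \cite{HM22,Ito26}.

The first well-posedness result for (\ref{E:ce}) on fractals is due to Hinz and Schefer, \cite[Theorem 10.1]{HS24}, and we are not aware of a later improvement. They assume that $X$ is a compact resistance space of martingale dimension one, that $B$ is finite and that $b$ is divergence free and minimal energy-dominant. Using boundary quadruples, \cite{ACE23}, they obtain one contraction semigroup on $L^2$ for each linear contraction $\Theta$ between two Hilbert spaces, which on fractals are typically of infinite dimension. In \cite[Section 12]{HS24} they ask which of these semigroups preserve positivity; their results do not show that on a fractal with loops any of them does. They prove the convergence of graph approximations for two harmonic gradient fields $\partial h$ on the Sierpi\'nski gasket and initial conditions that are functions of $h$, \cite[Section 11]{HS24}.

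Our first result, Theorem \ref{T:quadruple}, extends \cite[Theorem 10.1]{HS24}, on the same class of spaces, to vector fields of bounded divergence and to arbitrary closed boundaries of measure zero. Its proof is a short operator theoretic argument.

Our two main results concern finitely ramified spaces. Theorem \ref{T:positive} applies to every connected p.c.f. self-similar set with a regular harmonic structure. It states that for \emph{every} finite energy vector field of bounded divergence, and every closed boundary of measure zero, problem (\ref{E:ce}) has a well-posed realization whose semigroup preserves positivity and satisfies the natural bounds in all $L^q$-spaces. Energy dominance is not needed. In the situation of \cite{HS24} it follows that on such sets there is always a contraction $\Theta$ that gives a sub-Markovian semigroup.

Theorem \ref{T:unique} removes the choice of $\Theta$ on spaces whose cells have at most three vertices, in particular on Sierpi\'nski gaskets. We introduce an explicit linear condition which says, roughly, that the density does not jump where the flow splits. For every field of bounded divergence and every bounded initial condition, exactly one weak solution satisfies this condition, and the upwind graph approximations converge to it strongly. Theorem \ref{T:viscosity} shows that it is also the vanishing viscosity limit, provided that $b$ has no counterflow at vertices. On the standard gasket this covers the piecewise harmonic fields of full support and a residual set of divergence free fields.

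The main difficulty is compactness. Weak limits of semigroups need not be semigroups. Moreover, on a fractal a bound on $\diverg(ub)$ gives no compactness for $u$, because the divergence has an infinite dimensional kernel. In Theorem \ref{T:compact} we use instead that an approximate solution has a single value at each vertex. If it oscillated between two values in a small cell, then each value would have to be carried by its own set of vertices. On the other hand, in a typical small cell each value carries an almost constant fraction of $b$. We show that these two properties are incompatible.

Some of our tools are classical. The upwind scheme and the use of its numerical dissipation come from the theory of finite volume methods, \cite{EGH00,Bo12}. The reduction of Young measures by entropy identities goes back to \cite{Ta79,DiP85}. Quotients of normal parts, which serve us as traces, appear in \cite[Section 9]{HS24}. That article also announces a finer study by Schefer of operator domains on the gasket, which we have not been able to consult.

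Two questions remain open. We do not prove positivity on Sierpi\'nski carpets, where only Theorem \ref{T:quadruple} applies. For cells with more than three vertices we prove convergence only along subsequences.

Section \ref{S:setup} fixes the setting and Section \ref{S:quadruples} treats closed boundaries. Cell structures are introduced in Section \ref{S:cells} and the graph approximations in Section \ref{S:upwind}. Positivity is proved in Section \ref{S:positive} and uniqueness in Section \ref{S:unique}. Section \ref{S:viscosity} deals with vanishing viscosity.

\section{Resistance forms and first order operators}\label{S:setup}

Let $X$ be a compact metric space. We write $t^\pm=\max(\pm t,0)$ and $\osc_Ag=\sup_Ag-\inf_Ag$. The letter $c$ denotes constants that may change from line to line. Throughout the article we work in the framework of \cite[Assumptions 2.1 and 7.1]{HS24}, which reads as follows.

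\begin{assumption}\label{A:form}
The space $\cC$ is a dense subalgebra of $C(X)$ containing $\one$, and $\cE$ is a nonnegative definite, symmetric, Markovian and strongly local bilinear form on $\cC$. We have $\cE(g)=0$ exactly for constant $g$, the space $(\cC/\mathbb{R},\cE)$ is a separable Hilbert space, and $\osc_Xg\leq c\,\cE(g)^{1/2}$ for all $g\in\cC$.
\end{assumption}

Let $\cH$ be the associated Hilbert space of vector fields and $\partial:\cC\to\cH$ the derivation, see \cite{CS03} and \cite[Section 2]{HS24}. Bounded Borel functions $f$ act on $\cH$, and $\langle fv,w\rangle_\cH=\int f\,d\nu_{v,w}$, where $\nu_{v,w}$ is the mutual energy measure of $v,w\in\cH$. We write $\nu_v=\nu_{v,v}$ and, for functions, $\nu_{g,h}=\nu_{\partial g,\partial h}$ and $\nu_g=\nu_{g,g}$. Then $\nu_g(X)=\cE(g)$, and the fields $f\partial g$ span a dense subspace of $\cH$.

We use the following standard facts, see \cite[Sections 1.4 and 3.2]{FOT94} and \cite[Section 2]{HS24}. Disjoint compact sets can be separated by $[0,1]$-valued functions from $\cC$. The derivation satisfies the product rule and the $C^1$ chain rule, and $\one_U\partial g=0$ if $g$ is constant on the open set $U$. Energy measures have no atoms. For $g\in\cC$ the functions
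\begin{equation}\label{E:trunc}
g^{(\eta)}:=(g-\eta)^+-(g+\eta)^-\in\cC
\end{equation}
vanish near $\{g=0\}$ and converge to $g$ uniformly and in energy as $\eta\downarrow0$.

For closed $B\subset X$ let $\cC_B=\{g\in\cC: g|_B=0\}$. Our second standing assumption concerns the vector field.

\begin{assumption}\label{A:field}
We are given $b\in\cH\setminus\{0\}$, a finite Borel measure $\nu$ with $\nu_b\leq\nu\ll\nu_b$, and a closed set $B\subset X$ with $\nu(B)=0$. There is some $\kappa\in L^\infty(X,\nu)$, the \emph{divergence} of $b$, such that
\[\langle b,\partial\varphi\rangle_\cH=-\int_X\kappa\varphi\,d\nu,\qquad\varphi\in\cC_B.\]
\end{assumption}

\begin{examples}
In \cite[Theorem 10.1]{HS24} we have $\nu=\nu_b$ and $\kappa=0$, and $B$ is finite. If $B$ is finite, $h\in\cC$ is nonconstant and harmonic in $X\setminus B$, and $\beta\in C^1(\mathbb{R})$ is positive, then $b=\beta(h)\partial h$ satisfies Assumption \ref{A:field} with $\nu=\nu_b$ and $\kappa=\beta'(h)/\beta(h)^2$.
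\end{examples}

We abbreviate $L^q=L^q(X,\nu)$, write $\langle\cdot,\cdot\rangle$ for the scalar product in $L^2$, and fix
\[\omega:=\|\kappa^-\|_\infty,\qquad\lambda:=\omega+1.\]
The derivative of $g\in\cC$ along $b$ is $Dg:=d\nu_{\partial g,b}/d\nu$. It inherits the product rule, the chain rule and locality from $\partial$.

\begin{lemma}\label{L:D}
For $g\in\cC$ and Borel sets $A$ we have $\int_A(Dg)^2d\nu\leq\nu_g(A)$. If $w\in L^\infty$ and $wDg=0$ for all $g\in\cC$, then $w=0$.
\end{lemma}

\begin{proof}
For bounded $w$ we have $\int wDg\,d\nu=\langle wb,\partial g\rangle_\cH$. If $w$ vanishes outside $A$, this is at most $\|w\|_2\,\nu_g(A)^{1/2}$, which gives the first claim. In the second claim $wb$ is orthogonal to all $f\partial g$. Hence $\int w^2d\nu_b=0$, and we use $\nu\ll\nu_b$.
\end{proof}

The space $\cC_B$ is dense in $L^2$. Let $\cD(L)$ consist of all $u\in L^2$ for which there is some $Lu\in L^2$ with
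\begin{equation}\label{E:L}
\int_X(uD\varphi+\varphi Lu)\,d\nu=0,\qquad\varphi\in\cC_B.
\end{equation}
The closed operator $L$ implements $u\mapsto\diverg(ub)$; in \cite{HS24} it is denoted by $\partial_B^\bot$. The product rule gives $\cC\subset\cD(L)$ and $Lg=Dg+\kappa g$ for $g\in\cC$. We set
\[S:=L-\tfrac12\kappa\qquad\text{and}\qquad S_0:=S|_{\cC_B}.\]
By (\ref{E:L}) we have $S=-S_0^\ast$. In particular, $S_0$ is skew-symmetric.

We call $u\in C([0,+\infty),L^2)$ a \emph{weak solution} of (\ref{E:ce}) if
\[\langle u(t),\varphi\rangle=\langle\mathring u,\varphi\rangle+\int_0^t\langle u(s),D\varphi\rangle\,ds,\qquad t\geq0,\quad\varphi\in\cC_B.\]
We call an operator $A$ on $L^2$ a \emph{realization} of (\ref{E:ce}) if $-L|_{\cC_B}\subset A\subset-L$ and $A+\frac12\kappa$ is $m$-dissipative. A realization generates a strongly continuous semigroup $(T_t)_{t\geq 0}$ with $\|T_t\|\leq e^{\omega t/2}$, and its orbits are weak solutions. For $\mathring u\in\cD(A)$ the orbit $T_t\mathring u$ is the unique solution of $\frac{d}{dt}u=Au$, $u(0)=\mathring u$, in $C^1([0,+\infty),L^2)\cap C([0,+\infty),\cD(A))$. See \cite[Sections II.3, II.6 and III.1]{EN00}.

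\section{Boundary quadruples for closed boundaries}\label{S:quadruples}

We use the following form of \cite[Theorem 3.10]{ACE23}, see also \cite[Section 6]{HS24}. Let $A_0$ be densely defined and skew-symmetric, and let $\hat A=-A_0^\ast$. Let $G_\pm$ be linear maps from $\cD(\hat A)$ into Hilbert spaces $H_\pm$ such that $(G_-,G_+)$ maps onto $H_-\times H_+$ and
\[\langle\hat Au,v\rangle+\langle u,\hat Av\rangle=\langle G_+u,G_+v\rangle_{H_+}-\langle G_-u,G_-v\rangle_{H_-}.\]
Then the $m$-dissipative extensions of $A_0$ are exactly the restrictions of $\hat A$ to the spaces $\{u:\Theta G_-u=G_+u\}$, where $\Theta:H_-\to H_+$ is a linear contraction.

The decomposition in the next theorem is of the type familiar from the extension theory of Vishik, Birman and Grubb, \cite{Gr68}. It replaces the decomposition by Neumann problems in \cite[Section 8]{HS24}.

\begin{theorem}\label{T:quadruple}
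Suppose that the martingale dimension of $(\cE,\cC)$ is one, $b$ is minimal energy-dominant and $\nu=\nu_b$. Let $\cN:=\ker S\ominus\ker S_0$.
\begin{enumerate}
\item[(i)] For each $z\in\cN$ there is a unique $\Gamma z\in\cD(L)\cap(\ker S)^\bot$ with $S\Gamma z=z$. Each $u\in\cD(L)$ has a unique representation $u=g+\Gamma z+w$ with $g\in\cC_B$ and $z,w\in\cN$.
\item[(ii)] The realizations of (\ref{E:ce}) are exactly the restrictions of $-L$ to the spaces
\[\{g+\Gamma z+w:\ \Theta(w+z)=w-z\},\]
where $\Theta$ is a linear contraction on $\cN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the stated hypotheses every element of $\cH$ is of the form $fb$ with $f\in L^2$, \cite[Proposition 4.1]{HS24}. Hence $\partial g=(Dg)b$ and $\|Dg\|_2^2=\cE(g)$. The graph norm of $S_0$ is therefore equivalent to $(\cE(g)+\|g\|_2^2)^{1/2}$. This norm is complete on $\cC_B$ and dominates the supremum norm, so $S_0$ is closed. A weakly convergent sequence in $\cC_B$ converges pointwise and boundedly, so the embedding $\cC_B\subset L^2$ is compact.

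It follows that $\|g\|_2\leq c\|S_0g\|_2$ for $g\in\cC_B\cap(\ker S_0)^\bot$. Indeed, otherwise a sequence of unit vectors in this space would converge to a unit vector in $\ker S_0$. Thus $\ran S_0$ is closed, and the closed range theorem gives
\[\ran S_0=(\ker S)^\bot\qquad\text{and}\qquad\ran S=(\ker S_0)^\bot=\ran S_0\oplus\cN.\]
In particular, $\Gamma$ is well defined. Given $u\in\cD(L)$, write $Su=S_0g+z$ with $z\in\cN$. Then $u-g-\Gamma z$ lies in $\ker S=\ker S_0\oplus\cN$, and we absorb its first component into $g$. If $g+\Gamma z+w=0$, then $S_0g+z=0$. This forces $z=0$ and $g\in\ker S_0$, and then $g=w=0$. This proves (i).

Let $u_i=g_i+\Gamma z_i+w_i$, $i=1,2$. In $\langle Su_1,u_2\rangle+\langle u_1,Su_2\rangle$ all terms containing $g_1$ or $g_2$ cancel, because $S=-S_0^\ast$. Since $\Gamma z_i\perp\cN$, we are left with
\[\langle Su_1,u_2\rangle+\langle u_1,Su_2\rangle=\langle z_1,w_2\rangle+\langle w_1,z_2\rangle.\]
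Item (ii) now follows from the quoted result with $A_0=-S_0$, $H_\pm=\cN$ and $G_\mp u=(w\pm z)/\sqrt2$.
\end{proof}

\begin{remark}
For $\kappa=0$ and finite $B$ the realizations are the operators $A^\Theta$ of \cite[Theorem 10.1]{HS24}, parametrized differently. For $\kappa=0$ and any nonempty $B$, the space $\cN$ consists of all $w\in L^2$ such that $wb$ is divergence free with respect to $B$.
\end{remark}

\section{Cell structures and normal parts}\label{S:cells}

From now on we assume nothing about martingale dimension or energy dominance. Instead we use a quantitative variant of the finitely ramified cell structures of \cite{T08}.

\begin{assumption}\label{A:cells}
For each $n\geq0$ there is a finite cover $\cQ_n$ of $X$ by nonempty compact sets, the \emph{cells of level $n$}. Each cell $Q$ comes with a finite set $V_Q\subset Q$ of \emph{vertices} and a number $r_Q>0$. With $V_n:=\bigcup_{Q\in\cQ_n}V_Q$ the following holds.
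\begin{enumerate}
\item[(i)] We have $Q\cap Q'\subset V_Q$ for distinct $Q,Q'\in\cQ_n$, and $V_n\subset V_{n+1}$. Each cell of level $n+1$ lies in a cell of level $n$, and each cell of level $n$ is a union of cells of level $n+1$.
\item[(ii)] We have $\max_{Q\in\cQ_n}(\diam Q+r_Q)\to0$ as $n\to\infty$.
\item[(iii)] There is a constant $c_0$ such that every cell $Q$ satisfies $\#V_Q\leq c_0$ and
\begin{equation}\label{E:osc}
(\osc_Qg)^2\leq c_0\,r_Q\,\nu_g(Q),\qquad g\in\cC.
\end{equation}
Moreover, for each $p\in V_Q$ there is a $[0,1]$-valued $\chi_{Q,p}\in\cC$, equal to one at $p$ and zero on $V_Q\setminus\{p\}$, with $\nu_{\chi_{Q,p}}(Q)\leq c_0/r_Q$.
\end{enumerate}
\end{assumption}

\begin{examples}\label{Ex:cells}\mbox{}
\begin{enumerate}
\item[(i)] Let $X$ be a connected p.c.f. self-similar set with a regular harmonic structure. In the notation of \cite{Ki01} take the cells $Q=F_w(X)$, $|w|=n$, with $V_Q=F_w(V_0)$ and $r_Q=r_w$, and let $\chi_{Q,p}$ be piecewise harmonic. Condition (iii) follows from the scaling identity $\nu_g(Q)=r_w^{-1}\cE(g\circ F_w)$.
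\item[(ii)] On a connected finite metric graph take the proper dyadic subintervals of the edges, and let $r_Q$ be the length of $Q$.
\end{enumerate}
\end{examples}

Assumption \ref{A:cells} is imposed for the rest of the article. The constants $c$ will never depend on cells or levels.

For $Q\in\cQ_n$ we have $V_Q=Q\cap V_n$, and $Q\setminus V_Q$ is open. We call $Q$ \emph{free} if $Q\cap B\subset V_Q$ and write $\cQ_n^\circ$ for the family of free cells of level $n$. A vertex $p\in V_n\setminus B$ is \emph{inner} at level $n$ if all cells of level $n$ containing it are free. Subcells of a free cell $Q\in\cQ_n^\circ$ are free. If $k\geq n$ and $p\in V_k\cap(Q\setminus V_Q)$, then all cells of level $k$ containing $p$ lie in $Q$, so $p$ is inner at level $k$.

We write $u_Q$ for the $\nu$-mean of $u$ over $Q$, with $u_Q=0$ if $\nu(Q)=0$, and set $E_nu:=\sum_{Q\in\cQ_n^\circ}u_Q\one_Q$. These operators are orthogonal projections, and
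\begin{equation}\label{E:En}
E_nu\to u\quad\text{in $L^2$ for all }u\in L^2.
\end{equation}
It suffices to check this for continuous $u$. There it holds because the diameters tend to zero and the cells that are not free meet the closed null set $B$.

\begin{lemma}\label{L:GG}
For $u\in\cD(L)$ and a free cell $Q$ there are unique numbers $F_Q^u(p)$, $p\in V_Q$, such that
\begin{equation}\label{E:GG}
\int_Q(uD\varphi+\varphi Lu)\,d\nu=\sum_{p\in V_Q}F_Q^u(p)\varphi(p),\qquad\varphi\in\cC.
\end{equation}
They satisfy
\begin{equation}\label{E:fluxbound}
|F_Q^u(p)|\leq c\,r_Q^{-1/2}\|u\|_{L^2(Q)}+\|Lu\|_{L^1(Q)},
\end{equation}
and at each vertex $p$ that is inner at level $n$ we have
\begin{equation}\label{E:Kirchhoff}
\sum_{Q\in\cQ_n,\ Q\ni p}F_Q^u(p)=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ vanishes on $V_Q$, and let $\varphi^{(\eta)}$ be as in (\ref{E:trunc}). Then $Q\cap\supp\varphi^{(\eta)}$ is a compact subset of the open set $Q\setminus V_Q$. Choose $\zeta\in\cC$ equal to one near this compact set and supported in $Q\setminus V_Q$. Then $\one_Q\varphi^{(\eta)}=\zeta\varphi^{(\eta)}\in\cC_B$, and $\partial(\zeta\varphi^{(\eta)})=\one_Q\partial\varphi^{(\eta)}$ by locality. Inserting this function into (\ref{E:L}) and letting $\eta\downarrow0$, we see that the left-hand side of (\ref{E:GG}) vanishes. In general it therefore depends only on $\varphi|_{V_Q}$, which gives (\ref{E:GG}).

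The choice $\varphi=\chi_{Q,p}$ gives uniqueness and, by Lemma \ref{L:D}, the bound (\ref{E:fluxbound}). For (\ref{E:Kirchhoff}) insert into (\ref{E:L}) a function $\varphi$ with $\varphi(p)=1$ that vanishes near $B$, near $V_n\setminus\{p\}$ and near all cells of level $n$ not containing $p$.
\end{proof}

We write $J_Q(p):=F_Q^{\one}(p)$ for the normal part of $b$ itself, and put $J_Q(p)=F_Q^u(p)=0$ for $p\notin V_Q$. We call $p$ an \emph{outflow vertex} of $Q$ if $J_Q(p)>0$ and an \emph{inflow vertex} if $J_Q(p)<0$. Cells of measure zero have $J_Q=0$ and can be ignored below. By (\ref{E:GG}),
\begin{equation}\label{E:sums}
\sum_pF_Q^u(p)=\int_QLu\,d\nu\qquad\text{and}\qquad\sum_pJ_Q(p)=\int_Q\kappa\,d\nu.
\end{equation}
Since $|J_Q(p)|\leq c\,r_Q^{-1/2}$ by (\ref{E:fluxbound}), estimate (\ref{E:osc}) shows that for every $\varphi\in\cC$
\begin{equation}\label{E:quadvar}
\sum_{Q\in\cQ_n^\circ}\sum_p|J_Q(p)|(\osc_Q\varphi)^2\leq c\,\cE(\varphi)\max_{Q\in\cQ_n}r_Q^{1/2}\longrightarrow0.
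\end{equation}

\section{Upwind graph approximations}\label{S:upwind}

Fix a level $k$ and consider the graph that joins each free cell $P\in\cQ_k^\circ$ to its vertices, with edges directed by the sign of $J_P(p)$. Given $u\in E_k(L^2)$, we define vertex values by
\[a(p):=\frac{\sum_PJ_P(p)^+u_P}{\sum_PJ_P(p)^+}\]
if $p\in V_k$ is inner and the denominator is positive, and by $a(p):=0$ otherwise. By (\ref{E:Kirchhoff}), each inner vertex satisfies
\begin{equation}\label{E:vertex}
\sum_PJ_P(p)^+=\sum_PJ_P(p)^-\qquad\text{and}\qquad\sum_PJ_P(p)^+(u_P-a(p))=0.
\end{equation}
The \emph{upwind operator} $L_k$ on the finite dimensional space $E_k(L^2)$ is defined by
\begin{equation}\label{E:Lk}
\nu(P)(L_ku)_P:=\sum_p\big(J_P(p)^+u_P-J_P(p)^-a(p)\big)=u_P\int_P\kappa\,d\nu+\sum_pJ_P(p)^-(u_P-a(p)),
\end{equation}
where the second equality is due to (\ref{E:sums}). We also set $\delta_P:=\sum_p|J_P(p)|(u_P-a(p))^2$.

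\begin{lemma}\label{L:scheme}
The operators $e^{-tL_k}E_k$, $t\geq0$, preserve positivity and have norm at most $e^{\omega t(1-1/q)}$ on $L^q$, $1\leq q\leq\infty$. For $u\in E_k(L^2)$ we have
\begin{equation}\label{E:energy}
\langle L_ku,u\rangle=\frac12\langle\kappa u,u\rangle+\frac12\sum_P\delta_P.
\end{equation}
\end{lemma}

\begin{proof}
The off-diagonal entries of $L_k$ are nonpositive, so $e^{-tL_k}$ preserves positivity. If we sum (\ref{E:Lk}) over $P$, the inner vertices cancel by (\ref{E:vertex}), and $a=0$ at the others. Hence $\int L_ku\,d\nu\geq0$ for $u\geq0$, which gives the bound for $q=1$. The second expression in (\ref{E:Lk}) shows that $(L_k+\omega)E_k\one\geq0$, which gives the bound for $q=\infty$. The other cases follow by interpolation.

By (\ref{E:sums}) and (\ref{E:Lk}), the difference of the two sides of (\ref{E:energy}) equals
\[\sum_pa(p)\sum_P\Big(J_P(p)^+u_P-\frac12|J_P(p)|a(p)\Big).\]
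Each summand vanishes, either by (\ref{E:vertex}) or because $a(p)=0$.
\end{proof}

We now isolate the property of the scheme that leads to compactness. Let $f\in L^\infty$ and $M:=\|f\|_\infty$. For $u\in L^\infty$, $\beta\in C^2(\mathbb{R})$, $\varphi\in\cC$ and a cell $Q$, set
\[f_u:=f-(\lambda+\kappa)u\qquad\text{and}\qquad I_Q(u;\beta,\varphi):=\int_Q\big(\beta(u)(D\varphi+\kappa\varphi)+\beta'(u)f_u\varphi\big)\,d\nu,\]
and let $\|\beta''\|:=\max_{[-M,M]}|\beta''|$. We call a sequence $(u_k)_k$ with $\|u_k\|_\infty\leq M$ \emph{approximating for $f$} if there are numbers $a_k(p)\in[-M,M]$, $d_{k,Q}(p)\in\mathbb{R}$ and $\delta_k(Q)\geq0$, each defined for large $k$, with the following two properties. First,
\begin{equation}\label{E:approx1}
\sup_n\limsup_{k\to\infty}\sum_{Q\in\cQ_n^\circ}\delta_k(Q)<+\infty.
\end{equation}
Second, for each fixed free cell $Q$ and fixed $\beta$ and $\varphi$ we have, as $k\to\infty$,
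\begin{equation}\label{E:approx2}
\Big|I_Q(u_k;\beta,\varphi)-\sum_{p\in V_Q}\varphi(p)\big(\beta(a_k(p))J_Q(p)+\beta'(a_k(p))d_{k,Q}(p)\big)\Big|\leq\|\beta''\|\,\delta_k(Q)\sup_Q|\varphi|+o(1).
\end{equation}
Subsequences of approximating sequences are approximating.

\begin{proposition}\label{P:approx}
For $f\in L^\infty$ the sequence $u_k:=(\lambda+L_k)^{-1}E_kf$ is approximating for $f$. Here $a_k$ are the vertex values of $u_k$, and
\begin{equation}\label{E:dk}
d_{k,Q}(p)=\sum_{P\in\cQ_k,\ P\subset Q}J_P(p)^+\big((u_k)_P-a_k(p)\big).
\end{equation}
Every weak limit point $u$ of $(u_k)_k$ is in $\cD(L)$ and satisfies $(\lambda+L)u=f$.
\end{proposition}

\begin{proof}
Since $\lambda-\omega=1$, Lemma \ref{L:scheme} gives $|u_k|\leq M$, $|a_k|\leq M$ and $\sum_P\delta_P\leq c$. We write $u_P$ and $a$ for $(u_k)_P$ and $a_k$. By (\ref{E:Lk}),
\begin{equation}\label{E:celleq}
\sum_pJ_P(p)^-(u_P-a(p))=\int_Pf_{u_k}\,d\nu.
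\end{equation}
Define
\[\Pi_P(p):=\beta(a(p))J_P(p)+\beta'(a(p))J_P(p)^+(u_P-a(p)),\qquad e_P(p):=\Pi_P(p)-\beta(u_P)J_P(p).\]
By (\ref{E:vertex}) we have $\sum_P\Pi_P(p)=0$ at each inner vertex. Clearly $|e_P(p)|\leq c|J_P(p)||u_P-a(p)|$. We expand $\beta$ around $a(p)$ at outflow vertices and around $u_P$ at inflow vertices. Together with (\ref{E:celleq}) this gives
\[\Big|\sum_pe_P(p)-\beta'(u_P)\int_Pf_{u_k}d\nu\Big|\leq\|\beta''\|\,\delta_P.\]
Fix a point $x_P\in P$. By (\ref{E:GG}) for the function $\one$,
\[\sum_p\varphi(p)\Pi_P(p)=\beta(u_P)\int_P(D\varphi+\kappa\varphi)\,d\nu+\varphi(x_P)\sum_pe_P(p)+\sum_p(\varphi(p)-\varphi(x_P))e_P(p).\]
Consequently
\begin{equation}\label{E:cellentropy}
\Big|I_P(u_k;\beta,\varphi)-\sum_p\varphi(p)\Pi_P(p)\Big|\leq\|\beta''\|\,\delta_P\sup_P|\varphi|+\rho_P,
\end{equation}
where $\rho_P:=c\,(\osc_P\varphi)\big(\nu(P)+\sum_p|J_P(p)||u_P-a(p)|\big)$. The uniform continuity of $\varphi$, the Cauchy-Schwarz inequality, the bound $\sum_P\delta_P\leq c$ and (\ref{E:quadvar}) show that $\sum_P\rho_P\to0$ as $k\to\infty$.

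Now sum (\ref{E:cellentropy}) over the cells $P\in\cQ_k$ contained in a free cell $Q$. The vertices outside $V_Q$ cancel. For $p\in V_Q$ we have $\sum_{P\subset Q}J_P(p)=J_Q(p)$, by (\ref{E:GG}) and (\ref{E:Kirchhoff}). This gives (\ref{E:approx1}) and (\ref{E:approx2}) with $\delta_k(Q):=\sum_{P\subset Q}\delta_P$.

Finally, let $\beta$ be the identity and let $\varphi$ vanish near $B$. For large $k$ the function $\varphi$ vanishes near all cells that are not free and at all vertices that are not inner. Summing (\ref{E:cellentropy}) over $\cQ_k^\circ$, we find that $\int_X(u_kD\varphi+(f-\lambda u_k)\varphi)\,d\nu\to0$. Such functions $\varphi$ are dense in $\cC_B$ by (\ref{E:trunc}), and the last claim follows.
\end{proof}

\section{Compactness and positivity}\label{S:positive}

The following is our first main result.

\begin{theorem}\label{T:positive}
Suppose that Assumptions \ref{A:form}, \ref{A:field} and \ref{A:cells} hold. Every sequence of levels tending to infinity has a subsequence along which the limits
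\begin{equation}\label{E:conv}
T_t\mathring u:=\lim_ke^{-tL_k}E_k\mathring u,\qquad\mathring u\in L^2,
\end{equation}
exist in $L^2$, locally uniformly in $t\geq0$. Each such limit has the following properties.
\begin{enumerate}
\item[(i)] It is a strongly continuous semigroup, and its generator $A$ is a realization of (\ref{E:ce}).
\item[(ii)] It preserves positivity, and $\|T_t\mathring u\|_q\leq e^{\omega t(1-1/q)}\|\mathring u\|_q$ for $1\leq q\leq\infty$.
\item[(iii)] If $B=\emptyset$, then $\int_XT_t\mathring u\,d\nu=\int_X\mathring u\,d\nu$.
\end{enumerate}
In particular, if also the hypotheses of \cite[Theorem 10.1]{HS24} hold, then at least one of the semigroups $(T_t^\Theta)_{t\geq0}$ constructed there is sub-Markovian.
\end{theorem}

The proof rests on the following compactness theorem.

\begin{theorem}\label{T:compact}
Every approximating sequence has a subsequence that converges in $L^2$.
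\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that $a_k(p)\to a(p)$ at each of the countably many vertices, and that $(u_k)_k$ generates a Young measure. That is, there are probability measures $\sigma_x$ on $[-M,M]$ such that for each continuous $\beta$ the functions $\beta(u_k)$ converge weakly in $L^2$ to $\bar\beta(x):=\int\beta\,d\sigma_x$. We claim that
\begin{equation}\label{E:claim}
\bar\beta_1\bar\beta_2=0\quad\text{$\nu$-a.e.}
\end{equation}
whenever $\beta_1,\beta_2\in C^2(\mathbb{R})$ take values in $[0,1]$ and have disjoint supports. Applied to a countable family of pairs that separates points, (\ref{E:claim}) shows that $\sigma_x$ is a Dirac measure for a.e. $x$. Then $u_k$ and $u_k^2$ converge weakly to some function $u$ and to $u^2$, respectively, and so $u_k\to u$ in $L^2$.

To prove (\ref{E:claim}), fix $g\in\cC$ and a level $n$. For $Q\in\cQ_n^\circ$ choose $x_Q\in Q$ and set
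\[\chi_Q:=\sum_{p\in V_Q:\ a(p)\in\supp\beta_1}\chi_{Q,p},\qquad\varphi_1^Q:=(1-\chi_Q)(g-g(x_Q)),\qquad\varphi_2^Q:=\chi_Q(g-g(x_Q)).\]
Then $Dg=D\varphi_1^Q+D\varphi_2^Q$. By the product rule, Lemma \ref{L:D} and Assumption \ref{A:cells} (iii),
\begin{equation}\label{E:split}
\sup_Q|\varphi_i^Q|\leq c\osc_Qg,\qquad\|D\varphi_i^Q\|_{L^2(Q)}^2\leq c\big(\nu_g(Q)+r_Q^{-1}(\osc_Qg)^2\big)\leq c\,\nu_g(Q).
\end{equation}
For $i=1,2$ and each $p\in V_Q$ we have $\varphi_i^Q(p)=0$ or $a(p)\notin\supp\beta_i$. In the latter case both $\beta_i$ and $\beta_i'$ vanish at $a_k(p)$ for large $k$. Hence for $\beta=\beta_i$, $\varphi=\varphi_i^Q$ and large $k$, the sum over vertices in (\ref{E:approx2}) is zero. We sum over the finitely many $Q\in\cQ_n^\circ$ and let $k\to\infty$. Since $\kappa$ and $f_{u_k}$ are uniformly bounded, (\ref{E:approx1}) and (\ref{E:split}) give
\[\sum_{Q\in\cQ_n^\circ}\Big|\int_Q\bar\beta_iD\varphi_i^Q\,d\nu\Big|\leq c\max_{Q\in\cQ_n}\osc_Qg,\]
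with $c$ independent of $n$. The means $(\bar\beta_i)_Q$ lie in $[0,1]$. Using (\ref{E:split}), the Cauchy-Schwarz inequality and $\sum_Q\nu_g(Q)\leq\cE(g)$, we obtain
\begin{align*}
\int_X(E_n\bar\beta_1)(E_n\bar\beta_2)|E_nDg|\,d\nu
&=\sum_{Q\in\cQ_n^\circ}(\bar\beta_1)_Q(\bar\beta_2)_Q\Big|\int_QDg\,d\nu\Big|
\leq\sum_{i=1}^2\sum_{Q\in\cQ_n^\circ}\Big|\int_Q(\bar\beta_i)_QD\varphi_i^Q\,d\nu\Big|\\
&\leq c\max_{Q\in\cQ_n}\osc_Qg+c\,\cE(g)^{1/2}\sum_{i=1}^2\|\bar\beta_i-E_n\bar\beta_i\|_2.
\end{align*}
Letting $n\to\infty$ and using (\ref{E:En}), we see that $\bar\beta_1\bar\beta_2Dg=0$. Since $g$ was arbitrary, Lemma \ref{L:D} gives (\ref{E:claim}).
\end{proof}

We also need the Trotter-Kato theorem, \cite[Theorem III.4.9]{EN00}. Suppose that operators $A_k$ generate semigroups of norm at most $e^{\omega t/2}$ and that $(\lambda-A_k)^{-1}$ converges strongly to an operator $R$ with dense range. Then the semigroups converge strongly, locally uniformly in time, to a strongly continuous semigroup whose generator $A$ satisfies $(\lambda-A)^{-1}=R$.

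\begin{proof}[Proof of Theorem \ref{T:positive}]
The operators $(\lambda+L_k)^{-1}E_k$ are contractions on $L^2$. We apply Proposition \ref{P:approx} and Theorem \ref{T:compact} to a countable set of bounded functions that is dense in $L^2$. A diagonal argument gives a subsequence along which these operators converge strongly to some $R$. Since $L$ is closed, and by (\ref{E:energy}),
\begin{equation}\label{E:R}
(\lambda+L)Rf=f\qquad\text{and}\qquad\langle f,Rf\rangle\geq\int_X\big(\lambda+\tfrac12\kappa\big)(Rf)^2d\nu,\qquad f\in L^2.
\end{equation}
If $f\perp\ran R$, then (\ref{E:R}) gives $Rf=0$ and then $f=0$. So $R$ has dense range. For $A_k:=-L_kE_k$ we have
\[e^{tA_k}=e^{-tL_k}E_k+(1-E_k)\qquad\text{and}\qquad(\lambda-A_k)^{-1}=(\lambda+L_k)^{-1}E_k+\lambda^{-1}(1-E_k).\]
By (\ref{E:En}) and the Trotter-Kato theorem the limit (\ref{E:conv}) exists and is a strongly continuous semigroup with $(\lambda-A)^{-1}=R$.

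By (\ref{E:R}) we have $A\subset-L$, and $A+\frac12\kappa$ is dissipative. As a bounded perturbation of a generator it is $m$-dissipative, so it has no proper dissipative extension. For $u\in\cD(A)$ and $g\in\cC_B$ the relation $S=-S_0^\ast$ gives $\langle S(u+g),u+g\rangle=\langle Su,u\rangle\geq0$. Hence $-S$ is dissipative on $\cD(A)+\cC_B$, and so $\cC_B\subset\cD(A)$. This proves (i).

Item (ii) follows from Lemma \ref{L:scheme}, and (iii) from (\ref{E:L}) with $\varphi=\one$. The last statement holds because the operators $A^\Theta$ of \cite{HS24} exhaust the $m$-dissipative extensions of $-L|_{\cC_B}$.
\end{proof}

\section{Mixing conditions and well-posedness}\label{S:unique}

We now characterize the limit in Theorem \ref{T:positive} under the following assumption, which involves only $X$ and $B$.

\begin{assumption}\label{A:three}
We have $B\subset V_0$, and every cell has at most three vertices. For $Q\in\cQ_n$, $p\in V_Q$ and $k\geq n$ there is exactly one $P\in\cQ_k$ with $p\in P\subset Q$.
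\end{assumption}

\begin{examples}
With the cells of Examples \ref{Ex:cells}, Assumption \ref{A:three} holds for finite metric graphs and for the planar Sierpi\'nski gaskets of any level, with any regular harmonic structure. After discarding finitely many levels, $B$ may be any finite set of vertices.
\end{examples}

Under Assumption \ref{A:three} all cells are free and all vertices outside $B$ are inner. For $u\in\cD(L)$ we define the \emph{trace} of $u$ at $p\in V_Q$ by
\[\tau_Qu(p):=F_Q^u(p)/J_Q(p)\]
if $J_Q(p)\neq0$, and by $\tau_Qu(p):=0$ otherwise. We call $u\in\cD(L)$ \emph{well mixed} if $u$ and $Lu$ are bounded and the following conditions hold.
\begin{enumerate}
\item[(M1)] There is a constant $M_u$ such that $|F_Q^u(p)|\leq M_u|J_Q(p)|$ for all cells $Q$ and all $p\in V_Q$.
\item[(M2)] For each $n$ and $p\in V_n$, the trace $\tau_Qu(p)$ is the same for all $Q\in\cQ_n$ having $p$ as an inflow vertex. If $p\in B$, this common value is zero.
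\item[(M3)] As $n\to\infty$,
\[W_n(u):=\sum_{Q\in\cQ_n}\min_{\xi\in\mathbb{R}}\sum_{p\in V_Q}J_Q(p)^+(\tau_Qu(p)-\xi)^2\longrightarrow0.\]
\end{enumerate}
Since each $W_n^{1/2}$ is a seminorm, the well mixed functions form a vector space $\cM$. By (M1) we always have $F_Q^u(p)=J_Q(p)\tau_Qu(p)$ for $u\in\cM$.

\begin{remark}
On a metric graph with $\kappa=0$, conditions (M1) and (M3) are automatic and (M2) is the mixing rule of \cite{EP20}. On the standard gasket at most two cells meet at a vertex, so (M2) is only a boundary condition. There (M3) takes the place of the loop conditions of \cite{HS24}.
\end{remark}

Our second main result is the following.

\begin{theorem}\label{T:unique}
Suppose that Assumptions \ref{A:form}, \ref{A:field}, \ref{A:cells} and \ref{A:three} hold.
\begin{enumerate}
\item[(i)] The closure $A$ of $-L|_\cM$ is a realization of (\ref{E:ce}), and $\cM=(\lambda-A)^{-1}(L^\infty)$. Its semigroup $(T_t)_{t\geq0}$ has the properties listed in Theorem \ref{T:positive}, and (\ref{E:conv}) holds along the full sequence of levels.
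\item[(ii)] For each $\mathring u\in L^\infty$ there is exactly one weak solution $u$ of (\ref{E:ce}) such that $\int_0^tu(s)\,ds\in\cM$ for all $t>0$, namely $u(t)=T_t\mathring u$. If $\mathring u\in\cM$, then $u\in C^1([0,+\infty),L^2)$ and $u(t)\in\cM$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

We prepare the proof by three lemmas, in which the hypotheses of the theorem are assumed. The first says that traces recover the function. Let
\[m_Q^\pm:=\frac{\sum_pJ_Q(p)^\pm\,\tau_Qu(p)}{\sum_pJ_Q(p)^\pm}\qquad\text{and}\qquad m_n^\pm:=\sum_{Q\in\cQ_n}m_Q^\pm\one_Q,\]
where $m_Q^\pm:=0$ if the denominator vanishes.

\begin{lemma}\label{L:means}
If $u\in\cD(L)$ satisfies (M1) and $u$ and $Lu$ are bounded, then $m_n^\pm\to u$ in $L^2$.
\end{lemma}

\begin{proof}
Let $\Psi_Q:=\min\big(\sum_pJ_Q(p)^+,\sum_pJ_Q(p)^-\big)$, and define $\eta_n>0$ by
\[\eta_n^2:=\|u-E_nu\|_2+\max_{Q\in\cQ_n}r_Q^{1/2}.\]
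Then $\eta_n\to0$. Call $Q\in\cQ_n$ \emph{slow} if $\Psi_Q\leq\eta_n(\nu(Q)/r_Q)^{1/2}$, and let $Z_n$ be the union of the slow cells of level $n$.

We first show that $\nu(Z_n)\to0$. By (\ref{E:sums}) we have $\sum_p|J_Q(p)|\leq2\Psi_Q+c\,\nu(Q)$. Let $g\in\cC$, let $Q$ be slow and $x_Q\in Q$. We use (\ref{E:GG}) for the function $\one$ with $\varphi=g-g(x_Q)$, and then (\ref{E:osc}), to get
\[\Big|\int_QDg\,d\nu\Big|\leq c\,(\osc_Qg)(\Psi_Q+\nu(Q))\leq c\,(\eta_n+r_Q^{1/2})\,\nu_g(Q)^{1/2}\nu(Q)^{1/2}.\]
Summation gives $\int_{Z_n}|E_nDg|\,d\nu\to0$, and so $\int_{Z_n}|Dg|\,d\nu\to0$ by (\ref{E:En}). Any weak limit point $w$ of $(\one_{Z_n})_n$ is nonnegative and therefore satisfies $wDg=0$ for all $g$. By Lemma \ref{L:D} it is zero. Hence $\nu(Z_n)\to0$.

Next, (\ref{E:fluxbound}) for the function $u-u_Q$ gives
\[\Psi_Q|m_Q^\pm-u_Q|\leq\sum_p|F_Q^u(p)-u_QJ_Q(p)|\leq c\big(r_Q^{-1/2}\|u-u_Q\|_{L^2(Q)}+\nu(Q)\big).\]
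If $Q$ is not slow, this implies
\[\nu(Q)|m_Q^\pm-u_Q|^2\leq c\,\eta_n^{-2}\big(\|u-u_Q\|_{L^2(Q)}^2+r_Q\nu(Q)^2\big).\]
Thus $\int_{X\setminus Z_n}|m_n^\pm-E_nu|^2d\nu\leq c\,\eta_n^2$. On $Z_n$ we use that $|m_n^\pm|\leq M_u$ and that $u$ is bounded.
\end{proof}

\begin{lemma}\label{L:accretive}
For $u\in\cM$ we have $\langle Lu,u\rangle\geq\frac12\langle\kappa u,u\rangle$. In particular, $\lambda+L$ is injective on $\cM$.
\end{lemma}

\begin{proof}
Fix $n$ and abbreviate $J=J_Q(p)$, $F=F_Q^u(p)$ and $\tau=\tau_Qu(p)$. For every $\xi\in\mathbb{R}$,
\begin{equation}\label{E:square}
J\tau^2=J(\tau-\xi)^2+2\xi F-\xi^2J.
\end{equation}
First fix $p\in V_n$ and sum (\ref{E:square}) over the cells containing $p$. Let $\xi$ be the common value from (M2), or zero if there is none. The last two terms contribute nothing, by (\ref{E:Kirchhoff}) if $p\notin B$ and because $\xi=0$ if $p\in B$. The first term vanishes whenever $J<0$. Hence $\sum_QJ\tau^2\geq0$.

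Now fix $Q$ and sum (\ref{E:square}) over $p\in V_Q$ with $\xi=m_Q^+$, which is a minimizer in (M3). We drop the terms $J(\tau-\xi)^2$ with $J<0$, use (\ref{E:sums}) and sum over $Q$. The result is
\[0\leq\sum_{Q\in\cQ_n}\sum_{p\in V_Q}J\tau^2\leq W_n(u)+2\langle Lu,m_n^+\rangle-\langle\kappa m_n^+,m_n^+\rangle.\]
By (M3) and Lemma \ref{L:means} the inequality follows as $n\to\infty$. Injectivity follows since $\lambda+\frac12\kappa\geq1$.
\end{proof}

The next lemma is the only place where the bound of three vertices is used.

\begin{lemma}\label{L:criterion}
Let $u\in\cD(L)$ be such that $u$ and $Lu$ are bounded, (M1) holds with constant $M$, and (M2) holds. Suppose that for all cells $Q$ and all $\xi\in[-M,M]$
\begin{equation}\label{E:cellineq}
\sum_{p\in V_Q}J_Q(p)(\tau_Qu(p)-\xi)^2\leq c\int_Q|u-\xi|\,d\nu.
\end{equation}
Then $u\in\cM$.
\end{lemma}

\begin{proof}
A cell with at most one outflow vertex contributes nothing to $W_n(u)$. Any other cell $Q$ has at most one inflow vertex, and the trace there equals $m_Q^-$. For $\xi=m_Q^-$ the left-hand side of (\ref{E:cellineq}) thus contains only the outflow terms. Hence $W_n(u)\leq c\|u-m_n^-\|_1$, which tends to zero by Lemma \ref{L:means}.
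\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Let $A$ be the generator of any limit in Theorem \ref{T:positive}. Let $f\in L^\infty$, $M=\|f\|_\infty$ and $u=(\lambda-A)^{-1}f$. Along a subsequence the functions $u_k$ of Proposition \ref{P:approx} converge to $u$ in $L^2$. In particular, $u$ and $Lu=f-\lambda u$ are bounded. We show that $u\in\cM$.

For $P\in\cQ_k$ and $p\in V_P$ let $\hat u_P(p):=(u_k)_P$ if $J_P(p)>0$, and $\hat u_P(p):=a_k(p)$ otherwise. Fix $Q\in\cQ_n$. For $p\in V_Q$ and $k\geq n$ write $\hat u_{k,Q}(p):=\hat u_P(p)$, where $P$ is the unique cell of level $k$ with $p\in P\subset Q$. For this cell $J_P(p)=J_Q(p)$. We take $\beta$ to be the identity and $\varphi=\chi_{Q,p}$ in (\ref{E:approx2}). By (\ref{E:dk}) and (\ref{E:GG}),
\begin{equation}\label{E:fluxconv}
J_Q(p)\hat u_{k,Q}(p)=a_k(p)J_Q(p)+d_{k,Q}(p)\longrightarrow F_Q^u(p).
\end{equation}
This gives (M1) with constant $M$. At an inflow vertex it gives $\tau_Qu(p)=\lim_ka_k(p)$. This value does not depend on $Q$ and is zero for $p\in B$, so (M2) holds.

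Let $|\xi|\leq M$. By (\ref{E:sums}), the inequality $x^2-y^2\leq2x(x-y)$ and (\ref{E:celleq}), each $P\in\cQ_k$ satisfies
\begin{align*}
\sum_pJ_P(p)(\hat u_P(p)-\xi)^2
&=((u_k)_P-\xi)^2\int_P\kappa\,d\nu+\sum_pJ_P(p)^-\big(((u_k)_P-\xi)^2-(a_k(p)-\xi)^2\big)\\
&\leq\int_P\big(\kappa(u_k-\xi)^2+2(u_k-\xi)f_{u_k}\big)\,d\nu\leq c\int_P|u_k-\xi|\,d\nu.
\end{align*}
Sum over $P\subset Q$. By (\ref{E:vertex}) and Jensen's inequality, each vertex outside $V_Q$ makes a nonnegative total contribution to the left-hand side. Therefore
\[\sum_{p\in V_Q}J_Q(p)(\hat u_{k,Q}(p)-\xi)^2\leq c\int_Q|u_k-\xi|\,d\nu.\]
By (\ref{E:fluxconv}) and the strong convergence of $u_k$ we obtain (\ref{E:cellineq}). Lemma \ref{L:criterion} shows that $u\in\cM$.

In view of Lemma \ref{L:accretive}, the map $\lambda+L:\cM\to L^\infty$ is thus a bijection with inverse $(\lambda-A)^{-1}|_{L^\infty}$. Since $L^\infty$ is dense in $L^2$, the space $\cM$ is a core for $A$. In particular, all limits in Theorem \ref{T:positive} coincide, and so the full sequence converges. This proves (i).

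For $\mathring u\in L^\infty$ the function $U(t)=\int_0^tT_s\mathring u\,ds$ lies in $\cD(A)$, and $(\lambda-A)U(t)=\lambda U(t)-T_t\mathring u+\mathring u$ is bounded. Hence $U(t)\in\cM$. Conversely, a weak solution $u$ with $\int_0^tu(s)\,ds\in\cM$ satisfies $u(t)=\mathring u+A\int_0^tu(s)\,ds$. It is therefore a mild solution and equals $T_t\mathring u$, \cite[Proposition II.6.4]{EN00}. The last claim holds because $\cM\subset\cD(A)$ and because $T_t$ preserves $L^\infty$ and commutes with $(\lambda-A)^{-1}$.
\end{proof}

\section{Vanishing viscosity}\label{S:viscosity}

Suppose that $\nu$ has full support. For $\varepsilon>0$ the bilinear form
\[\cE_\varepsilon(u,\varphi):=\varepsilon\cE(u,\varphi)-\langle u,D\varphi\rangle,\qquad u,\varphi\in\cC_B,\]
satisfies $\cE_\varepsilon(u,u)=\varepsilon\cE(u)+\frac12\langle\kappa u,u\rangle$. By Lemma \ref{L:D} it is a densely defined closed sectorial form on $L^2$. The associated semigroup $(T_t^\varepsilon)_{t\geq0}$, with generator $A_\varepsilon$, has norm at most $e^{\omega t/2}$. It solves $\partial_tu+\diverg(ub)=\varepsilon\Delta u$ with Dirichlet conditions on $B$.

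We say that $b$ has \emph{no counterflow} if for each cell $Q$ and each $p\in V_Q$ there are $[0,1]$-valued functions $\varphi_j^p\in\cC$ with $\varphi_j^p(p)=1$ such that, as $j\to\infty$,
\begin{equation}\label{E:nocounter}
\diam\supp\varphi_j^p\to0\qquad\text{and}\qquad\int_Q|D\varphi_j^p|\,d\nu\to|J_Q(p)|.
\end{equation}
Informally, the flow does not both enter and leave $Q$ through the same vertex.

\begin{theorem}\label{T:viscosity}
Under the hypotheses of Theorem \ref{T:unique} suppose that $\nu$ has full support and $b$ has no counterflow. Then for all $\mathring u\in L^2$ we have $T_t^\varepsilon\mathring u\to T_t\mathring u$ in $L^2$ as $\varepsilon\downarrow0$, locally uniformly in $t\geq0$.
\end{theorem}

\begin{proof}
Let $f\in L^\infty$, $M=\|f\|_\infty$, $\varepsilon_k\downarrow0$ and $u_k:=(\lambda-A_{\varepsilon_k})^{-1}f$. By the Trotter-Kato theorem it suffices to show that a subsequence converges in $L^2$ to $(\lambda-A)^{-1}f$. The equation for $u_k$ can be written as
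\begin{equation}\label{E:visc}
\int_X\varphi(f_{u_k}-Du_k)\,d\nu-\varepsilon_k\cE(u_k,\varphi)=0,\qquad\varphi\in\cC_B.
\end{equation}
For $\varphi=(u_k-M)^+$ we have $\cE(u_k,\varphi)\geq0$, $\int\varphi Du_k\,d\nu=-\frac12\int\kappa\varphi^2d\nu$ and $\varphi f_{u_k}\leq-(\lambda+\kappa)\varphi^2$. Hence $\int(\lambda+\frac12\kappa)\varphi^2d\nu\leq0$ and $u_k\leq M$. In the same way $u_k\geq-M$. The choice $\varphi=u_k$ gives $\varepsilon_k\cE(u_k)\leq c$.

The localization argument of Lemma \ref{L:GG}, applied to (\ref{E:visc}), gives numbers $d_{k,Q}(p)$ with
\[\int_Q\varphi(f_{u_k}-Du_k)\,d\nu-\varepsilon_k\nu_{u_k,\varphi}(Q)=\sum_{p\in V_Q}\varphi(p)d_{k,Q}(p),\qquad\varphi\in\cC.\]
Replace $\varphi$ by $\beta'(u_k)\varphi$, and add (\ref{E:GG}) for the function $\one$, tested with $\beta(u_k)\varphi$. This yields
\begin{multline}\label{E:viscentropy}
I_Q(u_k;\beta,\varphi)-\sum_{p\in V_Q}\varphi(p)\big(\beta(u_k(p))J_Q(p)+\beta'(u_k(p))d_{k,Q}(p)\big)\\
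=\varepsilon_k\int_Q\beta''(u_k)\varphi\,d\nu_{u_k}+\varepsilon_k\int_Q\beta'(u_k)\,d\nu_{u_k,\varphi}.
\end{multline}
The last term is $O(\varepsilon_k^{1/2})$. So $(u_k)_k$ is approximating, with $a_k(p)=u_k(p)$ and $\delta_k(Q)=\varepsilon_k\nu_{u_k}(Q)$. By Theorem \ref{T:compact} we may assume that $u_k\to u$ in $L^2$ and that $u_k(p)\to a(p)$ at every vertex. Since $\varepsilon_k\cE(u_k,\varphi)\to0$ for each $\varphi$, we have $u\in\cD(L)$ and $(\lambda+L)u=f$. By Theorem \ref{T:unique} (i) it remains to show that $u\in\cM$.

Let $\varphi\geq0$. Suppose that either $\varphi$ vanishes on $V_Q$ and $|\xi|\leq M$, or $\varphi$ vanishes on $V_Q\setminus\{p\}$ and $\xi=a(p)$. In (\ref{E:viscentropy}) take $\beta(t)=(t-\xi)^2$ in the first case and $\beta(t)=(t-u_k(p))^2$ in the second. The sum over vertices vanishes and $\beta''\geq0$, so in the limit
\begin{equation}\label{E:localentropy}
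-\int_Q(u-\xi)^2D\varphi\,d\nu\leq c\int_Q|u-\xi|\varphi\,d\nu.
\end{equation}

Let $\varphi_j^p$ be as in (\ref{E:nocounter}). Since $\nu$ has no atoms, (\ref{E:GG}) shows that
\[\int_QD\varphi_j^p\,d\nu\to J_Q(p)\qquad\text{and}\qquad\int_QuD\varphi_j^p\,d\nu\to F_Q^u(p).\]
Together with (\ref{E:nocounter}) this gives (M1) with constant $M$. It also shows that $D\varphi_j^p-\sgn(J_Q(p))|D\varphi_j^p|$ tends to zero in $L^1(Q)$. If $J_Q(p)<0$, then (\ref{E:localentropy}) gives $\int_Q(u-a(p))^2|D\varphi_j^p|\,d\nu\to0$, and so $\tau_Qu(p)=a(p)$. As $a=0$ on $B$, condition (M2) follows.

Whatever the sign of $J_Q(p)$, we now have $\liminf_j\int_Q(u-\tau_Qu(p))^2D\varphi_j^p\,d\nu\geq0$. Expanding $(u-\xi)^2$ around $\tau_Qu(p)$, we obtain
\[\liminf_{j\to\infty}\int_Q(u-\xi)^2D\varphi_j^p\,d\nu\geq J_Q(p)(\tau_Qu(p)-\xi)^2.\]
For large $j$ the function $\varphi=\one-\sum_{p\in V_Q}\varphi_j^p$ takes values in $[0,1]$ and vanishes on $V_Q$. Inserting it into (\ref{E:localentropy}) and letting $j\to\infty$ gives (\ref{E:cellineq}). Hence $u\in\cM$ by Lemma \ref{L:criterion}.
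\end{proof}

Finally, let $X$ be the standard Sierpi\'nski gasket with its standard energy form, and let $B$ be a finite set of vertices. We call $b$ \emph{piecewise harmonic} if there is a level $n$ such that on each $Q\in\cQ_n$ the field $b$ agrees with $\partial h$ for some $h\in\cC$ that is harmonic in $Q\setminus V_Q$. Let $\cH_B\subset\cH$ be the closed subspace of fields that are divergence free with respect to $B$.

\begin{proposition}\label{P:generic}
Piecewise harmonic fields $b\in\cH_B$ have no counterflow. The set of all $b\in\cH_B$ to which Theorem \ref{T:viscosity} applies with $\nu=\nu_b$ is residual in $\cH_B$.
\end{proposition}

\begin{proof}
Given $Q$ and $p\in V_Q$, let $Q_j\subset Q$ be the cell of level $j$ containing $p$. For large $j$ we have $b=\partial h$ on $Q_j$, with $h$ harmonic there and $h(p)=0$. By the harmonic extension rule, \cite[Example 3.2.6]{Ki01}, the values of $h$ at the other two vertices of $Q_j$ are $\alpha(3/5)^j\pm\gamma5^{-j}$ with constants $\alpha$ and $\gamma$. Let $\psi_j$ be the piecewise harmonic function of level $j$ that is one at $p$ and zero on $V_j\setminus\{p\}$.

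If $\alpha=0$, then $\nu_b(Q_j)\leq c\,15^{-j}$ and $\cE(\psi_j)\leq c\,(5/3)^j$. Hence $\int_Q|D\psi_j|\,d\nu\leq c\,3^{-j}$. So $J_Q(p)=0$, and $\varphi_j^p=\psi_j$ satisfies (\ref{E:nocounter}).

If $\alpha\neq0$, then for large $j$ the two values have the same sign. Let $t_j$ be the one of smaller modulus. Set $\varphi_j^p:=((1-h/t_j)^+)^2$ on $Q_j$ and $\varphi_j^p:=\psi_j$ elsewhere. This function is continuous and has finite energy on each cell, so it lies in $\cC$. It is $[0,1]$-valued by the maximum principle. Since $Dh=d\nu_b/d\nu\geq0$ on $Q_j$, the function $D\varphi_j^p$ does not change sign on $Q$, and (\ref{E:nocounter}) follows from (\ref{E:GG}).

For fixed $Q$ and $p$, condition (\ref{E:nocounter}) is equivalent to the following: for each $j$ there is a $[0,1]$-valued $\varphi\in\cC$ with $\varphi(p)=1$, $\diam\supp\varphi<1/j$ and $|\nu_{\partial\varphi,b}|(Q)<|J_Q(p)|+1/j$. Both sides of this inequality are continuous in $b\in\cH_B$. Hence the fields without counterflow form a $G_\delta$-set. The space $\cH_B$ is the sum of the solenoidal fields and the gradients of functions harmonic in $X\setminus B$. The latter are piecewise harmonic, and piecewise harmonic fields are dense among the former, see \cite[Theorem 5.6]{IRT12} and \cite[Section 7]{HS24}. So this $G_\delta$-set is dense.

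Each cell $Q$ carries a nonzero solenoidal field, \cite[Section 7]{HS24}, so $\{b\in\cH_B:\one_Qb=0\}$ is a proper closed subspace. Outside the union of these countably many subspaces $\nu_b$ has full support.
\end{proof}

\end{document}
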